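\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PP}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title[Disproof of Mezzetti's Lifting Conjecture]{Disproof of Mezzetti's Lifting Conjecture\\in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
In the early 1990s, Mezzetti conjectured the following extension of Laudal's generalized trisecant lemma: if an integral variety $X\subset\PP^r$ of codimension two lies on no hypersurface of degree $s$, while its general hyperplane section does, then $\deg X\le s^2-(r-3)s+\binom{r-2}{2}+1$.

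We show that this is false for every $r\ge 63$, and that for large $r$ and $s$ the degree can reach $s^2-(\log r)^3s$. We also find the true order of the degree bound beyond which all hypersurfaces of degree at most $s$ lift from a general hyperplane section. For $s$ large, it is $s^2-\Theta(\log\log r)\,s$. The proofs use repeated restriction modulo general linear forms, together with explicit ideals of depth zero having few generators.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. By a \emph{variety} $X\subset \PP^r$ we always mean an integral closed subscheme of codimension two, with $r\ge3$, and we write $I(X)$ for its homogeneous ideal. We call $X$ \emph{non-lifting in degree $s$} if, for a general hyperplane $H$, the restriction map
$$I(X)_s\longrightarrow I(X\cap H)_s$$
is not surjective, the second ideal being taken in the coordinate ring of $H$. The \emph{lifting problem} asks how large the degree of such a variety can be. Let $\lambda(r,s)$ be the largest degree of a variety in $\PP^r$ that is non-lifting in some degree $\le s$, or $0$ if there is none.

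The subject starts with Laudal's generalized trisecant lemma \cite{La}, which Gruson and Peskine \cite{GP2} put in its sharp form: for space curves, the bound is $s^2+1$. Mezzetti and Raspanti \cite{MR} then treated surfaces in $\PP^4$, and Mezzetti \cite{Me1,Me2} proposed the following statement for all dimensions (see also \cite{To}).

\begin{conjecture}\label{MLC} \emph{(Mezzetti's Lifting Conjecture (MLC))}.
Let $X\subset\PP^r$ be a variety with $I(X)_s=0$ and $I(X\cap H)_s\ne0$ for a general hyperplane $H$. Then
$$\deg X\le M(r,s):=s^2-(r-3)s+\binom{r-2}{2}+1.$$
\end{conjecture}

The value $M(r,s)$ is attained by arithmetically Buchsbaum varieties of the kind classified by Chang \cite{Ch}. To our knowledge, the MLC has been established only for small $r$ or under additional hypotheses; see \cite{CC,Me2,Ro,To,Va} for work in these directions. We also know of no earlier unconditional bound in which the coefficient of $s$ is unbounded as a function of $r$.

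In this note, we disprove the MLC for all $r\ge63$ (Corollary \ref{false}). For large $r$, the coefficient $r-3$ cannot even be replaced by anything larger than $(\log r)^3$ (Theorem \ref{polylog}). We then prove that lifting does become easier as $r$ grows, but extremely slowly. If $r$ is large, $L=\log_2\log_2r$ and $s\ge L^2$, then
$$s^2-160Ls\le\lambda(r,s)\le s^2-Ls$$
(Corollary \ref{order}). The upper bound applies in particular to the varieties of the MLC. Under their extra condition $I(X)_s=0$, we leave the best coefficient between $\log\log r$ and $(\log r)^3$. We do not determine the first $r$ for which the MLC fails, and we make no claim about its restriction to smooth or locally Cohen--Macaulay varieties.

One step of our approach resembles the proof by Park, Stanley and Zanello \cite{PSZ} of the Gorenstein Interval Conjecture in low socle degree. They ask when a general linear form divides a member of a linear system, answer by generic smoothness, and conclude, by restricting to a general hyperplane, that an extremal function is monotone in the number of variables. Non-lifting is a divisibility question of the same kind: it says that some form is divisible by a general linear form in $\bigoplus_nH^0(\cO_X(n))$, but not in the coordinate ring of $X$. We obtain, also by restriction, that $\lambda$ is monotone in $r$, and both of our estimates for $\lambda$ depend on this step. The infinitesimal argument it needs is due to Strano \cite{St} and Huneke--Ulrich \cite{HU}. Our examples use a device of McCullough \cite{Mc} (see also \cite{BM}), which stores many forms as the coefficients of a single one.

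\section{Preliminary facts and tools}

Let $S=k[z_0,\dots,z_r]$. For a variety $X$, consider the graded $S$-module
$$N(X)=\bigoplus_n H^1(\cI_X(n)).$$
It vanishes in degrees $\le0$, since $X$ is integral of positive dimension. If the hyperplane $H=V(\ell)$ does not contain $X$, we have an exact sequence
\begin{equation}\label{les}
I(X)_s\to I(X\cap H)_s\to N(X)_{s-1}\xrightarrow{\ \ell\ }N(X)_s\to N(X\cap H)_s.
\end{equation}
So $X$ is non-lifting in degree $s$ exactly when a general linear form kills a nonzero element of $N(X)_{s-1}$. Recall that a general hyperplane section of $X$ is again integral if $r\ge4$.

We will use three classical results.

\begin{lemma}\label{laudal} \emph{(\cite{La,GP2})}.
If the general plane section of an integral curve $C\subset\PP^3$ lies on a curve of degree $s$, and $\deg C>s^2+1$, then $C$ lies on a surface of degree $s$.
\end{lemma}

\begin{lemma}\label{decr} \emph{(\cite{GP1,Ha}; see also \cite{MaR})}.
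Let $Z$ be a general plane section of an integral curve in $\PP^3$. Let $h$ be the first difference of its Hilbert function, and $n_0$ the initial degree of $I(Z)$. Then $h(n)=n+1$ for $0\le n<n_0$. From $n_0-1$ on, $h$ is nonincreasing, and after its first drop it decreases strictly until it reaches zero.
\end{lemma}

\begin{lemma}\label{bertini} \emph{(Kleiman's transversality theorem \cite{Kl} and the Hilbert--Burch theorem)}.
Let $\mathcal G$ and $\cE$ be vector bundles of ranks $\rho-1$ and $\rho$ on a smooth irreducible quasi-projective scheme $U$. Let $\psi$ be a general element of a finite-dimensional space of maps that generates $\mathcal Hom(\mathcal G,\cE)$. Then the scheme $Y$ defined by the maximal minors of $\psi$ is empty or of pure codimension two, and it is smooth if $\dim U\le 5$. Moreover, $\psi$ is injective, with cokernel $\cI_Y\otimes\det\cE\otimes(\det\mathcal G)^{-1}$.
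\end{lemma}

Finally, a \emph{socle datum of level $D$} in a polynomial ring consists of nonzero forms $f_1,\dots,f_p$, called its \emph{generators}, and a form $g$ of degree $D-1$, such that $g\notin J=(f_1,\dots,f_p)$ but $zg\in J$ for every variable $z$. Its \emph{height} is that of $J$. The degree of a homogeneous syzygy $\sum A_if_i=0$ is the degree of the terms $A_if_i$. The datum is \emph{strict} if $D/2<\deg f_i\le D$ for all $i$ and there is no nonzero syzygy of degree $\le D$. The \emph{trivial} datum has no variables, no generators, and $g=1$. It is strict of level $1$.

\section{Disproof of the MLC in dimension $r\ge63$}

We first reduce the problem to finding socle data with few generators in many variables. The passage from a syzygy module to a variety follows Rao \cite{Ra} and Evans--Griffith \cite{EG}. We give the details because we need the exact degree.

\begin{proposition}\label{reduce}
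Let $(f_1,\dots,f_p;g)$ be a socle datum in $S$ of level $D$ and height at least $4$, and let $d_i=\deg f_i$. Let $E=\ker\left(\bigoplus S(-d_i)\to S\right)$ be the module of syzygies, and $\cE$ its sheaf. Suppose that $E_e$ generates $\cE(e)$ outside $V(J)$, and set $\kappa=(p-3)e-\sum d_i$. Then, for every $s>D$ with $s\ge D+\kappa+e$, there is a variety $X\subset\PP^r$ that is non-lifting in degree $s$ and satisfies
\begin{equation}\label{deg}
2\deg X=(s-D)^2+(s-D-\kappa)^2+(p-3)e^2-\sum d_i^2.
\end{equation}
If the datum is strict, then $I(X)_s=0$.
\end{proposition}

\begin{proof}
Put $\tau=s-D>0$ and $b=\tau-\kappa\ge e$. On $U=\PP^r\setminus V(J)$, the sheaf $\cE$ is locally free of rank $p-1$, with determinant $\cO(-\sum d_i)$. Fix a linear space $\Lambda\cong\PP^3$ contained in $U$, and take a general graded map
$$\psi:G=S(-e)^{p-3}\oplus S(-b)\longrightarrow E.$$
Lemma \ref{bertini} applies on both $U$ and $\Lambda$. In particular, $\psi$ is injective, and on $U$ its cokernel $Q$ is the ideal sheaf of the degeneracy scheme, twisted by $\tau$.

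Since $E$ is a second syzygy and $G$ is free, $Q$ has depth at least $2$ at every prime of height at least $3$. Homogeneous primes of smaller height are points of $U$. Hence $Q$ is torsion-free of rank one, and embedding it in its double dual gives an exact sequence
\begin{equation}\label{bour}
0\to G\to E\to I(\tau)\to0,
\end{equation}
where $I$ is an ideal and every associated prime of $S/I$ has height two. Let $X$ be the scheme defined by $I$. Line bundles on $\PP^r$ have no $H^1$ or $H^2$, so
$$\bigoplus_nH^1(\cI_X(n+\tau))\cong\bigoplus_nH^1(\cE(n))\cong J^{\rm sat}/J$$
as graded $S$-modules. Thus $g$ gives a nonzero element of $H^1(\cI_X(s-1))$ killed by all linear forms. In particular, $X$ is not empty.

We next check that $X$ is integral. By Lemma \ref{bertini}, $C=X\cap\Lambda$ is a smooth curve, and $H^1(\cI_{C,\Lambda})\cong H^1(\cE|_\Lambda(-\tau))$. The latter space is a quotient of $H^0(\cO_\Lambda(-\tau))=0$. So $C$ is connected, hence integral. Every component of $X$ meets $\Lambda$ in positive dimension, and therefore contains $C$. The local ring of $X$ at the generic point of $C$ has dimension $r-3$, and its maximal ideal is generated by the $r-3$ equations of $\Lambda$. It is thus regular, so $X$ is irreducible and generically reduced. Since $I$ is unmixed, it is prime.

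By \eqref{les}, $X$ is non-lifting in degree $s$. By \eqref{bour}, $I(X)_s$ is a quotient of $E_D$, which is zero for a strict datum. Lastly, \eqref{bour} shows that the Hilbert series of $S/I$, multiplied by $(1-t)^{r+1}$, is congruent modulo $(1-t)^4$ to
$$1-t^\tau\left(\sum t^{d_i}-1-(p-3)t^e-t^b\right).$$
Applying $(t\frac{d}{dt})^2$ at $t=1$, and using $\tau=(p-3)e+b-\sum d_i$, gives \eqref{deg}.
\end{proof}

For the datum $(z_0,\dots,z_r;1)$ and $e=2$, formula \eqref{deg} gives exactly $M(r,s)$. When only the order of magnitude matters, the following consequence is enough.

\begin{corollary}\label{koszul}
Suppose $S$ has a socle datum of level $D$ and height at least $4$, with $p$ generators of degree at most $\delta$. Let $c=2D+2p\delta$. Then, for every $s\ge c$, some variety $X\subset\PP^r$ of degree at least $s^2-cs$ is non-lifting in degree $s$. If the datum is strict, we may take $I(X)_s=0$.
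\end{corollary}

\begin{proof}
The Koszul syzygies generate $\cE$ outside $V(J)$, so we can take $e=2\delta$. Since $p\ge4$, we have $(p-3)e^2\ge\sum d_i^2$. Now \eqref{deg} gives $\deg X\ge s^2-(2D+\kappa)s\ge s^2-cs$.
\end{proof}

We now describe how to compress a list of generators. Given an $m\times t$ matrix $(f_{ij})$ and elements $u_1,\dots,u_m$, put
\begin{equation}\label{qF}
q_{il}=u_iu_l-\epsilon_{il}u_1^2,\qquad F_j=\sum_{i=1}^m u_if_{ij},
\end{equation}
where $\epsilon_{il}$ is the Kronecker symbol. When the $q_{il}$ are used as generators, we take $i\le l$ and omit $q_{11}=0$. Each entry of the matrix is recovered by the identity
\begin{equation}\label{recover}
u_1^2f_{ij}=u_iF_j-\sum_{l=1}^m q_{il}f_{lj}.
\end{equation}

\begin{lemma}\label{step}
Consider a strict socle datum of level $D$ in a polynomial ring $R$, with socle form $g$. Let $(f_{ij})$ be an $m\times t$ matrix, $m\ge4$, such that:
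\begin{enumerate}
\item[(a)] each generator occurs exactly once, and the other entries are powers of distinct new variables;
\item[(b)] the first three rows consist of such powers;
\item[(c)] the entries of column $j$ have a common degree $\delta_j$, with $D/2<\delta_j\le D$.
\end{enumerate}
Form $R'$ by adjoining to $R$ these new variables, variables $x_1,\dots,x_m$, and any number of spare variables. Let $\mathcal V$ be the set of adjoined variables that are not themselves entries of the matrix. Set $u_i=x_i^{D+1}$ and $g'=u_1^2g$. Then the generators
$$q_{il},\qquad F_j,\qquad vg'\quad(v\in\mathcal V),$$
together with $g'$, form a strict socle datum in $R'$ of level $3D+2$ and height $m$.
\end{lemma}

\begin{proof}
Let $J'$ be the new ideal. Its zero set is $V(x_1,\dots,x_m)$. Its generators have degrees $2D+2$, $D+1+\delta_j$ and $3D+2$, all in the required range. Write $R'=T[x_1,\dots,x_m]$, and let $J_0\subset T$ be generated by the entries of the matrix. By (a), we have $g\notin J_0$, and
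\begin{equation}\label{Lg}
\ell g\notin J_0R'\quad\text{for every nonzero linear form $\ell$ in the variables of $\mathcal V$.}
\end{equation}

The generators of degree at most $\deg g'$ vanish in $k[x]/(q_{il})\otimes T/J_0$, whereas $g'=u_1^2\otimes g$ does not. So $g'\notin J'$. If $z$ is a variable outside $\mathcal V$, then $zg\in J_0$, and $zg'\in J'$ by \eqref{recover}. We therefore have a socle datum.

It remains to show that a syzygy
\begin{equation}\label{syz}
\sum_jA_jF_j+\sum B_{il}q_{il}+\ell g'=0
\end{equation}
of degree $3D+2$ is zero, where $\ell$ is linear in $\mathcal V$. Syzygies of lower degree are then excluded as well, by multiplying them by a power of a variable.

Call a polynomial \emph{reduced} if it has degree at most $D$ in each $x_i$. Every element of $R'$ is uniquely a polynomial in $u_1,\dots,u_m$ with reduced coefficients, and multiplication by $T$ preserves reducedness. The forms $B_{il}$ and $\ell g$ have degree $D$, so they are reduced. Since $\deg A_j=2D+1-\delta_j$, we can write
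$$A_j=A_{0j}+\sum_{i=1}^mA_{ij}u_i$$
with reduced coefficients.

The part of \eqref{syz} that is linear in the $u_i$ gives $\sum_jA_{0j}f_{ij}=0$ for every $i$. By (b), every monomial of $A_{0j}$ is then divisible by an entry from each of the first three rows, and so has degree at least $3(D+1)/2$. But $\deg A_j\le(3D+1)/2$. Hence $A_{0j}=0$.

Now add up the coefficients of $u_1^2,\dots,u_m^2$ in \eqref{syz}. The $q_{il}$ contribute nothing, and we get
$$\sum_{i,j}A_{ij}f_{ij}+\ell g=0.$$
By \eqref{Lg}, $\ell=0$. If $f_{ij}$ is a power of a new variable, it is a nonzerodivisor modulo the other entries, so $A_{ij}$ lies in the ideal they generate. As $\deg A_{ij}=D-\delta_j<D/2$, this forces $A_{ij}=0$. What is left is a syzygy of degree $D$ on the original generators. Expanding it in the adjoined variables gives syzygies over $R$ of degree at most $D$, and these vanish. So all $A_j$ are zero. Finally, the $q_{il}$ are linearly independent quadrics in the $u_i$, and therefore all $B_{il}$ are zero.
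\end{proof}

One application of the lemma already beats the conjectured bound.

\begin{theorem}\label{main}
For every $r\ge63$ and $s\ge r-3$, there is a variety $X\subset\PP^r$ with $I(X)_s=0$, with $I(X\cap H)_s\neq0$ for general $H$, and with
$$\deg X=M(r,s)+s-r-37.$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{step} to the trivial datum, using a $4\times15$ matrix of new variables $y_{ij}$ and $r-63$ spare variables. There are $r+1$ variables in all, and $u_i=x_i^2$. We obtain a strict datum of level $5$ and height $4$, with socle form $g=x_1^4$. Its generators are $9$ quartics $q_{il}$, $15$ cubics $F_j=\sum_iy_{ij}x_i^2$, and $r-59$ quintics $vg$, where $v$ is an $x_i$ or a spare variable.

We claim that Proposition \ref{reduce} applies with $e=6$. Write $[f]$ for the basis element attached to a generator $f$, with $[q_{11}]=0$ and $[q_{li}]=[q_{il}]$. The following are syzygies of degree $6$:
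\begin{gather}
x_n[vg]-v[x_ng],\label{s1}\\
u_n[q_{il}]-u_i[q_{nl}]+\epsilon_{il}x_n[x_ng]-\epsilon_{nl}x_i[x_ig],\label{s2}\\
x_nu_n[F_j]-x_n\sum_ly_{lj}[q_{nl}]-y_{nj}[x_ng].\label{s3}
\end{gather}
Fix a point outside $V(J)$, and let $W$ be the quotient of $k^p$ by the values of these syzygies at that point. The fiber of $\cE$ is a hyperplane in $k^p$, so we need $\dim W\le1$.

Choose $n$ with $x_n\ne0$ at the point, taking $n=1$ if possible. By \eqref{s1}, each $[vg]$ is a multiple of $[x_ng]$ in $W$. Modulo $[x_ng]$, two uses of \eqref{s2} show that each $[q_{il}]$ is a multiple of $[q_{nn}]$. By \eqref{s3}, $W$ is then spanned by $[x_ng]$ and $[q_{nn}]$. If $n=1$, the second of these is zero. Otherwise $x_1=0$ at the point, and \eqref{s2} with $i=l=1$ shows that the first is zero. This proves the claim.

We have $p=r-35$, $\sum d_i=5r-214$ and $\sum d_i^2=25r-1196$. So $\kappa=r-14$, and the proposition applies for $s\ge r-3$. It gives
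$$2\deg X=(s-5)^2+(s-r+9)^2+11r-172,$$
which is twice the stated value.
\end{proof}

\begin{corollary}\label{false}
The MLC fails for every $r\ge63$ and every $s\ge r+38$.
\end{corollary}

For instance, when $r=63$ and $s=101$ we obtain degree $5973$, while $M(63,101)=5972$. Iterating Lemma \ref{step} gives a much larger discrepancy.

\begin{theorem}\label{polylog}
For all sufficiently large $r$ and all $s\ge(\log r)^3$, there is a variety $X\subset\PP^r$ with $I(X)_s=0$, with $I(X\cap H)_s\neq0$ for general $H$, and with $\deg X\ge s^2-(\log r)^3s$.
\end{theorem}

\begin{proof}
Let $\theta=0.68$ and $b_i=\lfloor(r+1)^{\theta^i}\rfloor$. Let $K$ be the least integer with $b_{K-1}\le(\log r)^{1/10}$, and redefine $b_K=0$. Then $K\le\log\log r/\log(1/\theta)+O(1)$, so $3^K=O((\log r)^{2.85})$.

We show that for $1\le i\le K$ there is a strict datum of level $2\cdot3^i-1$ and height at least $4$, in exactly $b_0-b_i$ variables, with at most $2b_{i-1}$ generators of at most $2i+1$ different degrees. For $i=1$, apply Lemma \ref{step} to the trivial datum, with a $4\times1$ matrix and the right number of spare variables.

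Suppose the datum exists for some $i<K$. Put $b=b_{i-1}>(\log r)^{1/10}$ and $m=\lceil b^{1/3}\rceil+3$. Since $r$ is large, $2i+1\le b^{1/3}$. Place the generators in the last $m-3$ rows of a matrix, so that each column has a single degree and at most one column of each degree is incomplete. Fill all remaining positions with powers of new variables.

The numbers of columns, of new variables in the matrix, and of forms $q_{il}$ are all $O(b^{2/3})$. This is $o(b_i)$ because $\theta>2/3$, and also $b_{i+1}=o(b_i)$. We can therefore choose the spare variables in Lemma \ref{step} so that exactly $b_i-b_{i+1}$ variables are adjoined. The new datum has at most $2b_i$ generators, of at most $2i+3$ degrees. This completes the induction.

For $i=K$ there are $r+1$ variables, and Corollary \ref{koszul} applies with $\delta=D=2\cdot3^K-1$ and $p\le2(\log r)^{1/10}$. Thus $c=O((\log r)^{2.95})$.
\end{proof}

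\section{The order of the lifting bound}

We start from the monotonicity of $\lambda$. The next lemma is a form of the socle lemma of \cite{St,HU}, and we include its short proof.

\begin{lemma}\label{descent}
Let $r\ge4$. If $X\subset\PP^r$ is non-lifting in some degree $\le s$, then so is its general hyperplane section. Hence $\lambda(r,s)\le\lambda(r-1,s)$.
\end{lemma}

\begin{proof}
Write $N=N(X)$. For a general linear form $\ell$, each of the finitely many maps $\ell^{i+1}:N_n\to N_{n+i+1}$ with $n\ge1$, $i\ge0$ and $n+i<s$ has the largest rank attained by any linear form. By \eqref{les}, $\ell$ kills a nonzero homogeneous element of degree less than $s$. Dividing it by $\ell$ as often as possible, we find $\beta\in N_n$ and $i\ge0$ with
$$\beta\notin\ell N,\qquad \ell^{i+1}\beta=0,\qquad n+i<s.$$
Among all such pairs $(\beta,i)$, choose one with $i$ minimal.

Let $v$ be any linear form. The kernels of $(\ell+tv)^{i+1}$ on $N_n$ form a vector bundle near $t=0$, so $\beta$ extends to a local section $\beta(t)$. Differentiating $(\ell+tv)^{i+1}\beta(t)=0$ at $t=0$ gives
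$$\ell^i\gamma=0,\qquad\text{where }\gamma=(i+1)v\beta+\ell\beta'(0)\in N_{n+1}.$$
If $i=0$, then $\gamma=0$. If $i>0$, then $\gamma\in\ell N$ by minimality. In both cases $v\beta\in\ell N$.

So $\beta$ is a nonzero element of $N/\ell N$ killed by all linear forms. By \eqref{les}, $N/\ell N$ embeds in $N(X\cap H)$ for $H=V(\ell)$. Therefore $X\cap H$ is non-lifting in degree $n+1\le s$.
\end{proof}

\begin{lemma}\label{square}
We have $\lambda(r,s)\le s^2+1$ for all $r\ge3$.
\end{lemma}

\begin{proof}
By Lemma \ref{descent}, we may assume $r=3$. Let $C$ be an integral curve with $\deg C>s^2+1$, let $Z$ be its general plane section, and let $n_0$ be the initial degree of $I(Z)$. If $n_0>s$, there is nothing to lift. Otherwise, by Lemma \ref{laudal}, $C$ lies on a surface of degree $n_0$. This surface has minimal degree, so it is integral, and so is its general plane section. By B\'ezout's theorem, every form of degree $\le s$ in $I(Z)$ is a multiple of the equation of that section, and hence lifts.
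\end{proof}

\begin{lemma}\label{plane}
Let $j\ge1$ and $s\ge j^2+3j$. Suppose that an integral curve $C\subset\PP^3$ of degree $d>(s-j)^2+1$ is non-lifting in some degree $\le s$. Then the ideal of its general plane section $Z$ has at most $2j+2$ minimal generators in each degree $n\le s$.
\end{lemma}

\begin{proof}
In the notation of Lemma \ref{decr}, the number of minimal generators of degree $n$ is at most
$$\dim I(Z)_n-\dim I(Z)_{n-1}=n+1-h(n).$$
This is nondecreasing in $n$, so it is enough to show that $h(s)\ge s-2j-1$. Note that $n_0\le s$.

If $h(s)=n_0$, then in degrees $\le s$ the ideal $I(Z)$ consists of the multiples of one form of degree $n_0$. That form cannot lift, so $n_0>s-j$ by Lemma \ref{square}, and we are done.

If $h(s)<n_0$, then Lemma \ref{decr} gives $d=\sum_n h(n)\le\binom{s+1}{2}+\binom{h(s)+1}{2}$. For $h(s)\le s-2j-2$, this would imply
$$d\le\binom{s+1}2+\binom{s-2j-1}{2}=(s-j)^2+1-(s-j^2-3j),$$
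contrary to our assumptions.
\end{proof}

We now apply Lemma \ref{descent} along a whole flag. Every step must produce a form that does not lift, and we bound the total number of such forms. The count is similar in spirit to Caviglia's argument relating bounds on regularity and on projective dimension (see \cite[Section 29]{Pe}).

\begin{theorem}\label{upper}
Let $j\ge1$, $s\ge j^2+3j$ and $r>(2j+4)^{2^{j-1}}$. Then $\lambda(r,s)\le(s-j)^2+1$.
\end{theorem}

\begin{proof}
Suppose that $X\subset\PP^r$ has degree greater than $(s-j)^2+1$ and is non-lifting in some degree $\le s$. Let $X_r=X$, and let $X_{a-1}\subset\PP^{a-1}$ be a general hyperplane section of $X_a$, for $3\le a\le r$. Define
$$\nu_{a,n}=\dim\operatorname{coker}\bigl(I(X_a)_n\to I(X_{a-1})_n\bigr),\qquad \nu_n=\sum_{a=3}^r\nu_{a,n},\qquad w_n=2+\sum_{i\le n}\nu_i.$$
Let $n\le s$. If $\nu_{a,n}>0$, then by Lemma \ref{descent} each of $X_3,\dots,X_a$ is non-lifting in some degree $\le n$. Thus
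\begin{equation}\label{aw}
\nu_{a,n}>0\quad\Longrightarrow\quad a\le w_n.
\end{equation}
In particular, $r\le w_s$. On the other hand, $w_{s-j}=2$ by Lemma \ref{square}.

Let $\mu_{a,n}$ be the number of minimal generators of $I(X_a)$ in degree $n$. Write $I=I(X_{a-1})$, let $\bar I\subset I$ be the image of $I(X_a)$, and let $V$ be the $a$-dimensional space of linear forms on $\PP^{a-1}$. Since $X_a$ is integral, the kernel of $I(X_a)\to\bar I$ is $\ell I(X_a)$, where $\ell$ defines the hyperplane. Hence $\dim\bar I_n/V\bar I_{n-1}=\mu_{a,n}$. Computing $\dim I_n/V\bar I_{n-1}$ in two ways, we find
$$\mu_{a,n}+\nu_{a,n}=\mu_{a-1,n}+\dim VI_{n-1}/V\bar I_{n-1}\le\mu_{a-1,n}+a\,\nu_{a,n-1}.$$
Sum over $a$, and use Lemma \ref{plane} for $X_3$ together with \eqref{aw}. This yields
$$\nu_n\le\mu_{2,n}+\sum_a a\,\nu_{a,n-1}\le2j+2+w_{n-1}\nu_{n-1}.$$
Since $\nu_{n-1}\le w_{n-1}-2$, it follows that
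$$w_n\le w_{n-1}^2-w_{n-1}+2j+2.$$
So $w_{s-j+1}\le2j+4$, and by induction $w_{s-j+i}\le(2j+4)^{2^{i-1}}$ for $1\le i\le j$. Taking $i=j$ gives $r\le(2j+4)^{2^{j-1}}$, a contradiction.
\end{proof}

The doubly exponential condition on $r$ cannot be avoided.

\begin{theorem}\label{lower}
Let $K\ge1$, $s\ge90K$ and $3\le r\le2^{(3/2)^{K-1}}$. Then $\lambda(r,s)\ge s^2-90Ks$.
\end{theorem}

\begin{proof}
We use a cheaper form of compression, which need not preserve strictness. Given a socle datum with ideal $J$ and socle form $g$, arrange its generators in a matrix with $m\ge2$ rows, so that each column has a single degree. Zero entries are now allowed. Take $u_i=x_i$ to be new variables in \eqref{qF}.

The $q_{il}$ and the nonzero $F_j$, together with $x_1^2g$, again form a socle datum. Indeed, $x_1^2g$ is nonzero in $k[x]/(q_{il})\otimes R/J$, where $R$ is the old ring. By \eqref{recover}, its product with any old variable lies in the new ideal. For the new variables, we have $x_ix_1^2=x_1q_{1i}$ when $i>1$, and $x_1^3=x_2q_{12}-x_1q_{22}$.

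Let $a_0=2$, $a_{i+1}=\lfloor3a_i/2\rfloor$ and $m_i=2^{a_i}$. Then $m_{i+1}^2\le m_i^3$ and $a_i\ge1+(3/2)^i$. Starting from the trivial datum, compress $K$ times, with $m=m_{K-1},\dots,m_0$ in turn. After the step with $m=m_i$ there are at most $m_i^2$ generators in each degree. This is clear for the new quadrics, and the at most $m_{i+1}^2$ old generators of any one degree fit into $m_i^2$ columns. At the end, the socle form $g$ has degree $2K$, and there are at most $16$ generators in each of the degrees $2,\dots,K+1$, and no others.

Label these generators $f_{ij}$, where $0\le i<K$, $1\le j\le16$ and $\deg f_{ij}=i+2$, inserting zeros if necessary. Adjoin four variables $x,y,v,v'$, and set
$$P_j=\sum_{i=0}^{K-1}f_{ij}\,x^iy^{2(K-1-i)},\qquad J'=(v,v',x^K,y^{2K},P_1,\dots,P_{16}).$$
Each nonzero $P_j$ is homogeneous of degree $2K$, and
$$x^{K-1-i}y^{2i+1}P_j\equiv x^{K-1}y^{2K-1}f_{ij}\pmod{(x^K,y^{2K})}.$$
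So every variable multiplies $g'=x^{K-1}y^{2K-1}g$ into $J'$. Also $g'\notin J'$, because $g'$ is nonzero modulo $v,v',x^K,y^{2K}$ and the $f_{ij}$.

We now have a socle datum of level $5K-1$ and height at least $4$, with at most $20$ generators of degree at most $2K$. It has $r'+1$ variables, where $r'\ge m_{K-1}\ge r$. Corollary \ref{koszul} gives $\lambda(r',s)\ge s^2-90Ks$, and $\lambda(r,s)\ge\lambda(r',s)$ by Lemma \ref{descent}.
\end{proof}

\begin{corollary}\label{order}
Let $r$ be sufficiently large, and let $L=\log_2\log_2r$. Then, for every $s\ge L^2$,
$$s^2-160Ls\le\lambda(r,s)\le s^2-Ls.$$
\end{corollary}

\begin{proof}
For the lower bound, take $K=1+\lceil L/\log_2(3/2)\rceil\le2+1.71L$ in Theorem \ref{lower}. For the upper bound, take $j=\lceil(L+1)/2\rceil$. When $L$ is large, $j^2+3j\le L^2$ and $2^{j-1}\log_2(2j+4)<2^L$. So Theorem \ref{upper} gives
$$\lambda(r,s)\le(s-j)^2+1\le s^2-(2j-1)s\le s^2-Ls.$$
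\end{proof}

\end{document}
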